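\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\DeclareMathOperator{\essinf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of the convergence rate of\\ $p$-harmonic to infinity-harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Bungert's theorem that $p$-harmonic functions approach their infinity-harmonic limit uniformly at the rate $p^{-1/4}$, and at the rate $p^{-1/2}$ if the gradient of the limit stays away from zero.
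Apart from comparison with cones, the proof consists of a quadratic change of variables and a midpoint argument.
It treats both cases at once, and it improves the general rate to $p^{-1/2}\log p$.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded domain. For $p>d$ consider the Dirichlet problem
\begin{align}\label{eq:p}
    \Delta_p u := \operatorname{div}\bigl(\abs{\nabla u}^{p-2}\nabla u\bigr) = 0\quad\text{in }\Omega,
    \qquad u=g_p\quad\text{on }\partial\Omega.
\end{align}
Aronsson \cite{Ar} found that sending $p\to\infty$ formally leads to
\begin{align}\label{eq:inf}
    \Delta_\infty u := \langle\nabla u,\mathrm D^2u\,\nabla u\rangle = 0\quad\text{in }\Omega,
    \qquad u=g_\infty\quad\text{on }\partial\Omega.
\end{align}
The passage to the limit was justified by compactness in \cite{BDM}, and Jensen \cite{Je} showed that \eqref{eq:inf} has only one viscosity solution.
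Bungert \cite{Bu} made the convergence quantitative, with the rate $p^{-1/4}$ in general and $p^{-1/2}$ under a positive lower bound for the gradient of the limit.
His estimate was recently used by Nystr\"om \cite{Ny} to obtain rates for the gradients.
We know of no other proof of it and of no better general rate.

The proof in \cite{Bu} passes to a finite difference infinity-Laplacian and imports three facts from its theory \cite{Sm,AS2}.
These are a comparison principle, a patching lemma which replaces a supersolution by a nearby one with slope bounded from below, and a slope estimate for envelopes.
After a further perturbation to a strict supersolution, the step size is optimized, separately in the two cases.

The proof below needs none of these three facts, no finite difference equation, and no optimization.
Call a point \emph{steep at scale $r$} if one of the two functions being compared rises by at least a fixed amount $\eta\sim p^{-1/2}$ within distance $r$ of it.
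A midpoint argument shows that the largest error at steep points grows by at most $12\eta$ when $r$ is doubled, and it only remains to count the doublings.
There are $O(\log p)$ of them in general and $O(1)$ if the gradient is bounded from below.

Closest to our argument is the proof of Jensen's theorem by Armstrong and Smart \cite{AS1}, which adapts an idea of Le Gruyer \cite{LG}.
From it we take the use of maxima over balls of radii $r$ and $2r$.
Applying this to H\"older cones is Bungert's idea.
Changing the dependent variable to gain strictness is classical \cite{Je,BB}, and the quadratic choice is the one in \cite{Bu}.
Steep and flat regions are separated, at a single scale, in \cite{CGW,PSSW}, and the persistence of steepness along an ascent is a form of the increasing slope estimate of \cite{CEG}.
What we believe to be new is to replace patching and comparison by one maximization over the steep points, and to double the radius while keeping the threshold fixed.

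Section~\ref{sec:setting} fixes the setting, recalls comparison with cones, and states the theorem.
Section~\ref{sec:proof} contains the proof.

\section{Setting and main result}\label{sec:setting}

\subsection{Notation}

No regularity of $\partial\Omega$ is required.
We write $\norm{u}_\infty$ for the supremum norm and $[u]_{0,\alpha}$ for the $\alpha$-H\"older seminorm on $\cl\Omega$, and $\norm{u}_{0,\alpha}$ for their sum.
The \emph{closed} ball with center $x$ and radius $r$ is $B(x;r)$.
On the open set $\Omega_r:=\{x: B(x;r)\subset\Omega\}$ we associate with $u\in\Cont(\cl\Omega)$ the continuous functions
\begin{align*}
    u^r(x):=\max_{B(x;r)}u,\qquad S_ru(x):=u^r(x)-u(x)\geq0.
\end{align*}
For $d=1$ the solutions of \eqref{eq:p} and \eqref{eq:inf} are affine and there is nothing to prove.
We therefore assume $d\geq2$ and, for $d<p<\infty$, put
\begin{align*}
    \delta:=\left(\frac{d-1}{p-1}\right)^{1/2}\in(0,1).
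\end{align*}

\subsection{Solutions and comparison with cones}

Solutions are continuous on $\cl\Omega$ and attain their boundary values pointwise.
The solution $u_p\in\mathrm W^{1,p}(\Omega)$ of \eqref{eq:p} is understood in the weak sense or, equivalently, as the minimizer of the $p$-Dirichlet energy.
The solution $u_\infty$ of \eqref{eq:inf} is understood in the viscosity sense.
The equations enter only through the following classical fact.

\begin{proposition}\label{prop:cones}
Let $u=\pm u_p$ and $\beta=\frac{p-d}{p-1}=1-\delta^2$, or let $u=\pm u_\infty$ and $\beta=1$. Then
\begin{align}\label{eq:cones}
    u(y)-u(x)\leq S_ru(x)\left(\frac{\abs{y-x}}{r}\right)^\beta
    \qquad\text{for }x\in\Omega_r,\ y\in B(x;r).
\end{align}
\end{proposition}
\begin{proof}
Let $c>S_ru(x)$ and $0<b<1$.
The function $\varphi(y):=u(x)+c\,(\abs{y-x}/r)^b$ dominates $u$ on the boundary of $G:=\{y:0<\abs{y-x}<r\}$.
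In the first case take $b=\beta$.
Then $\varphi$ is $p$-harmonic in $G$, and $u\leq\varphi$ in $G$ because $p$-harmonic functions which are ordered on the boundary of a bounded domain are ordered inside \cite[Chapter~2]{Li}.
In the second case note that $\Delta_\infty\varphi<0$ in $G$.
By the definition of viscosity solutions $u-\varphi$ has no local maximum in $G$, so again $u\leq\varphi$, and we let $b\nearrow1$.
Finally, let $c\searrow S_ru(x)$.
\end{proof}

We draw two consequences.
Using \eqref{eq:cones} with radius $2r$, maximizing over $y\in B(x;r)$, and noting that $2^\beta\geq2\beta$, we find that $u=\pm u_p$ and $u=\pm u_\infty$ all satisfy
\begin{align}\label{eq:doubling}
    S_{2r}u\geq2(1-\delta^2)\,S_ru\qquad\text{in }\Omega_{2r},\text{ for all }r>0.
\end{align}
Letting $y\to x$ in \eqref{eq:cones} gives $S_r(\pm u_\infty)(x)\geq r\abs{\nabla u_\infty(x)}$ at points of differentiability.
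For Lipschitz $u_\infty$, Rademacher's theorem and continuity therefore yield
\begin{align}\label{eq:slope}
    S_r(\pm u_\infty)\geq\gamma r\qquad\text{in }\Omega_r,\text{ where }\gamma:=\essinf_\Omega\abs{\nabla u_\infty}\geq0.
\end{align}

\subsection{Main result}

We shall prove the following statement, which is \cite[Theorem~1]{Bu}.

\begin{theorem}[Explicit convergence rate]\label{thm:main}
Let $u_\infty\in\Cont^{0,1}(\cl\Omega)$ be the solution of \eqref{eq:inf} and, for $p>d$, let $u_p$ be the solution of \eqref{eq:p}.
Suppose that $\mathsf H:=\limsup_{p\to\infty}[u_p]_{0,\alpha_p}$ is finite for some exponents $\alpha_p\in[1-d/p,1]$.
Then, with a constant $C=C(\Omega,\mathsf H,\norm{u_\infty}_{0,1})$ and for all large $p$,
\begin{align}\label{eq:rate1}
    \norm{u_p-u_\infty}_\infty\leq C\left(\frac{d-1}{p-1}\right)^{\frac{\alpha_p}{2\alpha_p+2}}+\max_{\partial\Omega}\abs{g_p-g_\infty}.
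\end{align}
When $\gamma=\essinf_\Omega\abs{\nabla u_\infty}$ is positive, we also have
\begin{align}\label{eq:rate2}
    \norm{u_p-u_\infty}_\infty\leq\frac{C}{\gamma^2}\left(\frac{d-1}{p-1}\right)^{\frac{\alpha_p}{2}}+\max_{\partial\Omega}\abs{g_p-g_\infty}.
\end{align}
\end{theorem}

\begin{remark}[Improved rate]
The proof gives more, see Theorem~\ref{thm:general}.
The first term in \eqref{eq:rate1} can be replaced by $O(p^{-1/2}\log p)$, and the factor $\gamma^{-2}$ in \eqref{eq:rate2} by $\log(2+1/\gamma)$.
We do not claim that this is sharp. The radial example in \cite{Bu} only excludes rates faster than $p^{-1}$.
\end{remark}

\begin{remark}[Extensions]
Like the original proof, ours is not tied to the $p$-Laplacian.
It applies unchanged, with $\delta=\sqrt{1-\beta}$, when $u_p$ is replaced by any $u\in\Cont^{0,\beta}(\cl\Omega)$ such that $\pm u$ satisfy \eqref{eq:cones} with the exponent $\beta\in(0,1)$.
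\end{remark}

\section{Proof of the main result}\label{sec:proof}

We have to bound $u+v$, where $u=\pm u_p$ and $v=\mp u_\infty$. This takes three steps.
\begin{enumerate}
    \item A quadratic perturbation turns \eqref{eq:doubling} into a strict inequality with the factor $2$, valid at steep points.
    \item For two such functions, the maximum of their sum over the steep points increases little when the radius is doubled.
    \item At a small radius no point away from the boundary is steep, and at a large radius all of them are. We count the doublings in between.
\end{enumerate}

\subsection{A quadratic perturbation}

\begin{lemma}\label{lem:perturb}
Let $\delta\leq\frac14$, and let $u\in\Cont(\cl\Omega)$ satisfy $\abs u\leq1$ and \eqref{eq:doubling}.
Put $U:=u+\delta u^2$ and $\eta:=5\delta$. Then for all $r>0$ and $x\in\Omega_{2r}$,
\begin{align}\label{eq:strict}
    S_rU(x)\geq\eta\quad\implies\quad S_{2r}U(x)>2S_rU(x).
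\end{align}
\end{lemma}
\begin{proof}
The function $f(t):=t+\delta t^2$ satisfies
\begin{align}\label{eq:f}
    \tfrac12\leq f'\leq\tfrac32\qquad\text{on }[-1,1].
\end{align}
Let $t:=u(x)$, $a:=S_ru(x)$, and $b:=S_{2r}u(x)$.
As $f$ is increasing, $S_rU(x)=f(t+a)-f(t)=f'(t)a+\delta a^2$, and likewise $S_{2r}U(x)=f'(t)b+\delta b^2$.
If $S_rU(x)\geq5\delta$, then $a>3\delta$ by \eqref{eq:f}.
From \eqref{eq:doubling} we get $b-2a\geq-2\delta^2a$ and $b^2\geq3a^2$. Hence
\[
    S_{2r}U(x)-2S_rU(x)=f'(t)(b-2a)+\delta(b^2-2a^2)\geq-3\delta^2a+\delta a^2>0.\qedhere
\]
\end{proof}

\subsection{Doubling the radius}

Given $U,V\in\Cont(\cl\Omega)$ and $\eta>0$, define
\begin{align*}
    F_r:=\{x\in\Omega_r: S_rU(x)<\eta\text{ and }S_rV(x)<\eta\},
    \qquad E_r:=\cl\Omega\setminus F_r.
\end{align*}
The open set $F_r$ consists of the flat points.
The compact set $E_r$ consists of the steep points and the points within distance $r$ of $\partial\Omega$.

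\begin{proposition}\label{prop:step}
If both $U$ and $V$ have property \eqref{eq:strict}, then $m(r):=\max_{E_r}(U+V)$ satisfies
\begin{align*}
    m(r)\leq m(r/2)+12\eta\qquad\text{for all }r>0.
\end{align*}
\end{proposition}
\begin{proof}
For $x\in\cl\Omega$ let $\rho(x):=\dist(x,E_{r/2})$.
The open ball of radius $\rho(x)$ around $x$ lies in $F_{r/2}$, so within this ball $U$ and $V$ change by less than $\eta$ over any step of length at most $r/2$.
Cutting a segment into $n$ equal steps and using continuity, we obtain
\begin{align}\label{eq:walk}
    \abs{U(y)-U(x)},\ \abs{V(y)-V(x)}\leq n\eta
    \qquad\text{if }\abs{y-x}\leq\min\{\rho(x),nr/2\}.
\end{align}
With $n=4$ and $y$ a point of $E_{r/2}$ nearest to $x$, this gives
\begin{align}\label{eq:near}
    U(x)+V(x)\leq m(r/2)+8\eta\qquad\text{if }\rho(x)\leq2r.
\end{align}
It therefore suffices to bound $U+V$ on the compact set $K:=\{x\in E_r:\rho(x)\geq r\}$, which we may assume to be nonempty.
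Note that $K\subset\Omega_r$, since $\cl{F_{r/2}}\subset\Omega$.
Let $x$ maximize $U^r+V^r$ over $K$.

We claim that $\rho(x)\leq2r$.
Suppose not, so that $x\in\Omega_{2r}$.
By symmetry we may assume $a:=S_rU(x)\geq S_rV(x)$, and then $a\geq\eta$ because $x\in E_r$.
By \eqref{eq:strict} there is $z\in B(x;2r)$ with $U(z)>U(x)+2a$.
The midpoint $y:=(x+z)/2$ satisfies $\rho(y)>r$ and $U(y)\leq U(x)+a$, and the ball $B(y;r)$ contains both $x$ and $z$.
Thus
\begin{align*}
    S_rU(y)\geq U(z)-U(y)>a\geq\eta,
\end{align*}
which shows $y\in K$, while
\begin{align*}
    U^r(y)+V^r(y)\geq U(z)+V(x)>U(x)+V(x)+2a\geq U^r(x)+V^r(x).
\end{align*}
This contradicts the choice of $x$ and proves the claim.

Now \eqref{eq:walk} with $n=2$ and \eqref{eq:near} yield
\[
    \max_K(U+V)\leq U^r(x)+V^r(x)\leq U(x)+V(x)+4\eta\leq m(r/2)+12\eta.\qedhere
\]
\end{proof}

\subsection{Convergence rates}

Iterating Proposition~\ref{prop:step} gives a single estimate, valid for every $p>d$ and $\gamma\geq0$, which contains both parts of Theorem~\ref{thm:main}.

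\begin{theorem}[General convergence rate]\label{thm:general}
Let $d<p<\infty$, $\alpha\in[1-d/p,1]$, and $D:=\diam\Omega$.
Suppose that the solutions of \eqref{eq:p} and \eqref{eq:inf} satisfy $D^\alpha[u_p]_{0,\alpha}\leq\Lambda$ and $D[u_\infty]_{0,1}\leq\Lambda$ for some $\Lambda>0$. Then
\begin{align*}
    \norm{u_p-u_\infty}_\infty\leq62\,\Lambda\,\delta\log_2\frac{20}{\max\{\delta,\gamma D/\Lambda\}}+\max_{\partial\Omega}\abs{g_p-g_\infty}.
\end{align*}
\end{theorem}
\begin{proof}
After scaling the domain and the functions we may assume $D=\Lambda=1$, and so $\gamma\leq1$.
Fix $x_0\in\Omega$ and a sign, and let
\begin{align*}
    u:=\pm(u_p-u_p(x_0)),\qquad v:=\mp(u_\infty-u_\infty(x_0)),\qquad
    N:=\left\lceil\log_2\frac{10}{\max\{\delta,\gamma\}}\right\rceil\geq4.
\end{align*}
It suffices to show that
\begin{align}\label{eq:goal}
    \max_{\cl\Omega}(u+v)\leq\max_{\partial\Omega}(u+v)+62N\delta.
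\end{align}
Both $u$ and $v$ have oscillation at most $1$, so $\abs u,\abs v\leq1$, and \eqref{eq:goal} is trivial if $\delta>\frac14$.
Otherwise Lemma~\ref{lem:perturb} allows us to apply Proposition~\ref{prop:step} to $U:=u+\delta u^2$ and $V:=v+\delta v^2$ with $\eta=5\delta$.

Consider first the radius $r=\delta$.
Since $1-\alpha\leq d/p\leq2\delta^2$ and $t^{-t}\leq2$ for $t>0$, we have $\delta^\alpha\leq\delta\cdot(\delta^2)^{-\delta^2}\leq2\delta$.
By \eqref{eq:f}, the functions $U$ and $V$ therefore change by at most $3\delta<\eta$ between points at distance at most $\delta$.
Hence $F_\delta=\Omega_\delta$, every point of $E_\delta$ is within distance $\delta$ of $\partial\Omega$, and
\begin{align*}
    m(\delta)\leq\max_{\partial\Omega}(U+V)+6\delta\leq\max_{\partial\Omega}(u+v)+8\delta.
\end{align*}

Consider next the radius $r=2^N\delta$, for which $r\geq10$ or $\gamma r\geq10\delta$.
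In the first case $\Omega_r$ is empty.
In the second case \eqref{eq:f} and \eqref{eq:slope} give $S_rV\geq\frac12S_rv\geq\frac12\gamma r\geq\eta$ in $\Omega_r$.
Either way $E_r=\cl\Omega$, and $N$ applications of Proposition~\ref{prop:step} show
\begin{align*}
    \max_{\cl\Omega}(u+v)\leq m(2^N\delta)\leq m(\delta)+60N\delta\leq\max_{\partial\Omega}(u+v)+(8+60N)\delta.
\end{align*}
As $N\geq4$, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $p$, Theorem~\ref{thm:general} applies with $\alpha=\alpha_p$ and
\[
    \Lambda:=\max\{1,D\}\bigl(\mathsf H+1+\norm{u_\infty}_{0,1}\bigr).
\]
We use that $\log_2(20/t)\leq7t^{-1/2}$ for $0<t\leq1$, and that $\alpha_p\leq1$.
The choice $t=\delta$ gives
\[
    \delta\log_2(20/t)\leq7\delta^{1/2}\leq7\delta^{\frac{\alpha_p}{\alpha_p+1}}
    =7\left(\frac{d-1}{p-1}\right)^{\frac{\alpha_p}{2\alpha_p+2}},
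\]
which proves \eqref{eq:rate1}.
If $\gamma>0$, the choice $t=\gamma D/\Lambda\leq1$ gives
\[
    \delta\log_2(20/t)\leq7t^{-2}\delta^{\alpha_p}
    =\frac{7\Lambda^2}{D^2\gamma^2}\left(\frac{d-1}{p-1}\right)^{\frac{\alpha_p}{2}},
\]
which proves \eqref{eq:rate2}.
\end{proof}

\end{document}
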